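# Optimal adjacency labels for planar graphs without dynamic search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, explicit proof that $n$-vertex planar graphs have adjacency labels of $(1+o(1))\log n$ bits. The proof covers all subgraphs of $H\boxtimes P$, where $H$ has treewidth $t$ and $P$ is a path, and it attains the best known length, $\log n+O(t\log\log n)$. Earlier proofs maintain a balanced search tree while sweeping along $P$. We use one fixed tree and represent its nodes by nested intervals whose lengths are given by a formula. The same intervals give an induced-universal graph for planar graphs with $n(\log n)^{O(1)}$ vertices and edges. The previous bound on the number of edges was $n\,2^{O(\sqrt{\log n})}$.

## 1. Introduction

An *adjacency labelling scheme* for a graph class assigns a binary label to each vertex of each graph in the class, so that one fixed decoder can tell from two labels alone whether the vertices are adjacent. Logarithms are binary.

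The strong product $H\boxtimes P$ of a graph $H$ and a path $P=1,2,\dots,h$ has vertex set $V(H)\times V(P)$. Distinct vertices $(v,y)$ and $(u,z)$ are adjacent if $u\in N_H[v]$ and $|y-z|\le1$. We call $y$ the *row* of $(v,y)$. Let $\mathcal R_t$ be the class of subgraphs of such products in which $H$ has treewidth at most $t$.

The product structure theorem [10] says that every planar graph is in $\mathcal R_8$. Each of the following classes is also contained in $\mathcal R_t$ for some $t$:

- graphs of bounded genus and, more generally, graphs excluding a fixed apex graph as a minor [10];
- bounded-degree graphs excluding a fixed minor [8];
- $k$-planar and $(g,k)$-planar graphs, for fixed $g$ and $k$ [11].

### Previous results

Bonamy, Gavoille and Pilipczuk [3] used product structure to obtain labels of $(4/3+o(1))\log n$ bits for planar graphs. Dujmović, Esperet, Gavoille, Joret, Micek and Morin [7] reached the asymptotically optimal length $(1+o(1))\log n$ for $\mathcal R_t$, for every fixed $t$. This is the theorem we reprove. Its lower-order term has since been improved twice.

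| Authors | Length for fixed $t$ | Main tool |
|---|---|---|
| Dujmović et al. [7] | $\log n+O(\sqrt{\log n\log\log n})$ | bulk tree sequences |
| Gawrychowski and Janczewski [15] | $\log n+O(\sqrt{\log n})$ | B-trees |
| Rotbart [19] | $\log n+O(\log\log n)$ | tight B-trees |

The simplest previous proofs that I know are those of [15] and [19].

Esperet, Joret and Morin [12] constructed a graph with $n^{1+o(1)}$ vertices and edges that contains every $n$-vertex planar graph as an induced subgraph. Dujmović, Gavoille, Joret, Micek, Morin and Wood [9] extended both this result and the labelling theorem to all proper minor-closed classes. For $\mathcal R_t$, they simplified the schemes of [7, 15] using shallow tree-decompositions, and obtained $n\,2^{O(t\sqrt{\log n})}$ vertices and edges.

### What is new

The main contribution is a simpler proof of the following theorem. The length bound itself is due to Rotbart [19].

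**Theorem 1.** *For every $t\ge1$, the class $\mathcal R_t$ has an adjacency labelling scheme that gives the vertices of an $n$-vertex graph distinct labels of $\log n+O(t\log\log n)$ bits. In particular, planar graphs and all the classes listed above have labels of $\log n+O(\log\log n)$ bits.*

The whole proof is in Section 2. For $\mathcal R_t$, its only external ingredient is the textbook separator lemma for graphs of bounded treewidth. The proofs in [7, 15, 19] all need the following components, and ours needs none of them:

- an interval supergraph of $H$, together with a lowest-common-ancestor argument;
- fractional cascading, to make consecutive rows similar;
- a rebalancing procedure for search trees, with an invariant proved by induction over the rows;
- a separate weighted code for the rows, with a test for consecutive rows.

Section 3 shows that the scheme also keeps the $O(n\log n)$ encoding time of [7] and the constant decoding time of [15, 19]. Section 4 derives the following new bound.

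**Theorem 2.** *For every $t\ge1$ and $n\ge4$, some graph with $n(\log n)^{O(t)}$ vertices and edges contains every $n$-vertex graph in $\mathcal R_t$ as an induced subgraph.*

For fixed $t$ this is optimal up to the exponent of the logarithm, since trees already require $\Omega(n\log n)$ edges [4].

### Ideas used from earlier work

Testing ancestry with nested intervals goes back to [16], and rounding their lengths to save bits is used in [6, 13]. The plan of storing a position in one row together with a short transition to the next row comes from [7]. Changing only a few tree levels per row is common to [7, 15, 19], and allowing slack $1+O(1/\log n)$ per level is central to [19]. Lemma 3 below is a standard form of the shallow decompositions of [2]; such decompositions are used for labelling in [9, 14]. The new ingredient is Lemma 4, and in particular the weight function (1).

## 2. Proof of Theorem 1

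Let $G\subseteq H\boxtimes P$ have $n$ vertices, where $H$ has treewidth at most $t$. Delete the unused vertices of $H$, delete the empty rows, and renumber the remaining rows. We may thus assume that $|V(H)|\le n$ and that all rows lie in $\{1,\dots,n\}$. Put
$$k=t+1,\qquad D=4\lceil\log n\rceil+2,\qquad M=8D^2n .$$
The construction works for every $n\ge1$. In asymptotic estimates we assume $n\ge4$.

We view binary strings as nodes of a binary tree whose root is the empty string $\varepsilon$. We write $x\preceq x'$ if $x$ is a prefix of $x'$, possibly equal to it. Two strings are *comparable* if one is a prefix of the other.

### 2.1. One fixed tree

**Lemma 3.** *There is a map $\varphi$ from $V(H)$ to binary strings of length less than $D$ such that:*

*(a) $\varphi(u)$ and $\varphi(v)$ are comparable for every edge $uv$ of $H$;*

*(b) each string is the image of at most $k$ vertices;*

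*(c) for each $v$, at most $7k$ vertices $u\in N_H[v]$ satisfy $\varphi(u)\preceq\varphi(v)$.*

*Proof.* We use the separator lemma ([18]; see also [5, Chapter 7]). It says that if $F$ has treewidth less than $k$ and $W\subseteq V(F)$, then $V(F)$ can be partitioned into sets $A_0,S,A_1$ such that $|S|\le k$, no edge joins $A_0$ to $A_1$, and $|A_b\cap W|\le\frac23|W|$ for $b=0,1$.

We define sets $U_x\subseteq V(H)$ recursively, starting with $U_\varepsilon=V(H)$. Given $U_x$, let $B_x$ be the set of vertices outside $U_x$ that have a neighbour in $U_x$. Apply the separator lemma to $H[U_x\cup B_x]$, with $W=U_x$ if $|x|$ is even and $W=B_x$ if $|x|$ is odd. Set $\varphi(v)=x$ for $v\in U_x\cap S$, and set $U_{xb}=U_x\cap A_b$ for $b=0,1$.

Every two levels, $|U_x|$ falls to at most $2/3$ of its value. Since $(2/3)^{D/2}n<1$, every vertex receives a string of length less than $D$. No edge joins $U_{x0}$ to $U_{x1}$, which gives (a), and $|S|\le k$ gives (b).

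We have $B_{xb}\subseteq S\cup(B_x\cap A_b)$. By induction, $|B_x|\le5k$ at even depths and $|B_x|\le6k$ at odd depths, because $k+5k=6k$ and $k+\frac23\cdot6k=5k$. If $\varphi(v)=x$, then each vertex counted in (c) either has image $x$ or lies in $B_x$. This gives (c). ∎

### 2.2. Nested intervals

In each row we now represent the tree by nested intervals, so that each interval moves to the next row by an amount that has a short description. Call an integer *round* if it equals $m2^e$ for integers $0\le m\le2D$ and $e\ge0$. A round number that is at most $M$ can be written with $O(\log\log n)$ bits.

**Lemma 4.** *Let $(x_1,y_1),\dots,(x_n,y_n)$ be pairs, not necessarily distinct, where $x_i$ is a binary string of length less than $D$ and $y_i\in\{1,\dots,n\}$. There are possibly empty intervals with integer endpoints*
$$I(x,y)=\big[\,a(x,y),\ a(x,y)+s(x,y)\,\big)\subseteq[0,M)\qquad(|x|<D,\ \ 1\le y\le n+1)$$
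*such that:*

*(i) $I(x_i,y_i)$ and $I(x_i,y_i+1)$ are nonempty for every $i$;*

*(ii) two nonempty intervals $I(x,y)$ and $I(x',y')$ intersect if and only if $y=y'$ and $x,x'$ are comparable;*

*(iii) every length $s(x,y)$ is round, and every shift $a(x,y+1)-a(x,y)$ is a signed sum of at most five round numbers, each at most $M$.*

*Proof.* **Weights.** Let $r_i$ be $y_i$ rounded down to a multiple of $D$, and define
$$w(x,y)=\#\big\{\,i:\ x\preceq x_i\ \text{ and }\ |y-r_i|+|x|<2D\,\big\}.\tag{1}$$
These weights have four properties.

- **(W1)** $w(x0,y)+w(x1,y)\le w(x,y)$. Indeed, an index counted at a child of $x$ is counted at $x$, and not at the other child.
- **(W2)** $w(x_i,y)\ge1$ for $y\in\{y_i,y_i+1\}$. Indeed, $|y-r_i|\le D$ and $|x_i|<D$.
- **(W3)** $\sum_y w(\varepsilon,y)\le4Dn$. Indeed, each index is counted for fewer than $4D$ values of $y$.
- **(W4)** $w(x,y+1)=w(x,y)$ unless $|x|\equiv y$ or $|x|\equiv-(y+1)\pmod D$. Indeed, in passing from $y$ to $y+1$, index $i$ can enter the count only if $r_i-y+|x|=2D$, and can leave it only if $y+1-r_i+|x|=2D$. Now use that $D$ divides $r_i$.

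Property (W4) is the point of the definition: *from one row to the next, weights change at no more than two depths.*

**Lengths.** If $w(x,y)=0$, put $s(x,y)=0$. Otherwise let $q(x,y)$ be the largest power of two not exceeding $w(x,y)$, and let $s(x,y)$ be $(D-|x|)\,w(x,y)$ rounded up to a multiple of $q(x,y)$. Since $q\le w<2q$, we have $s\le 2Dq$, so $s(x,y)$ is round. Moreover,
$$(D-|x|)\,w(x,y)\ \le\ s(x,y)\ \le\ (D-|x|+1)\,w(x,y).\tag{2}$$
By (2) and (W1), whenever $|x|<D-1$,
$$s(x0,y)+s(x1,y)\ \le\ (D-|x|)\big(w(x0,y)+w(x1,y)\big)\ \le\ s(x,y).\tag{3}$$
By (2) and (W3), $\sum_y s(\varepsilon,y)\le(D+1)\cdot4Dn\le M$.

**Positions.** Place the root intervals $I(\varepsilon,1),\dots,I(\varepsilon,n+1)$ end to end, starting at $0$. Inside $I(x,y)$, place $I(x0,y)$ flush left and $I(x1,y)$ flush right. By (3), these two intervals fit and are disjoint. This proves (ii), while (i) follows from (W2) and (2).

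**Shifts.** Passing from a node $p$ to $p0$ leaves the left endpoint unchanged. Passing from $p$ to $p1$ adds $s(p,y)-s(p1,y)$ to it. Hence
$$a(x,y)=a(\varepsilon,y)+\sum_{p\preceq x}c_p\,s(p,y),\tag{4}$$
with coefficients $c_p\in\{-1,0,1\}$ that depend on $x$ and $p$ but not on $y$. Therefore
$$a(x,y+1)-a(x,y)=s(\varepsilon,y)+\sum_{p\preceq x}c_p\big(s(p,y+1)-s(p,y)\big).\tag{5}$$
The length $s(p,y)$ depends only on $|p|$ and $w(p,y)$. The prefixes of $x$ have distinct lengths in $\{0,\dots,D-1\}$, so by (W4) at most two of the differences in (5) are nonzero. This proves (iii). ∎

### 2.3. The labels

Apply Lemma 4 to the $n$ pairs $(\varphi(v),y)$ with $(v,y)\in V(G)$. By Lemma 3(b), we can choose $\kappa:V(H)\to\{1,\dots,k\}$ so that vertices with the same image under $\varphi$ get different values. The *tag* of $v$ is $\tau(v)=(|\varphi(v)|,\kappa(v))$.

The label of $(v,y)\in V(G)$ is the tuple $(I_0,I_1,\tau(v),\Lambda)$, where
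$$I_0=I(\varphi(v),y),\qquad I_1=I(\varphi(v),y+1),$$
$$\Lambda=\big\{(\tau(u),\,z-y):\ (u,z)\text{ is adjacent to }(v,y)\text{ in }G,\ \ \varphi(u)\preceq\varphi(v)\big\}.$$

**Decoder.** Say that $(I_0,I_1,\tau,\Lambda)$ *points to* $(I'_0,I'_1,\tau',\Lambda')$ if there are $\alpha,\beta\in\{0,1\}$ with
$$I_\alpha\cap I'_\beta\ne\emptyset\qquad\text{and}\qquad(\tau',\alpha-\beta)\in\Lambda .$$
The decoder answers "adjacent" exactly when one of the two labels points to the other.

**Correctness.** Suppose that $(v,y)$ and $(u,z)$ are adjacent in $G$. By Lemma 3(a) and symmetry, we may assume $\varphi(u)\preceq\varphi(v)$. Choose $\alpha,\beta\in\{0,1\}$ with $y+\alpha=z+\beta$. The corresponding intervals intersect by (i) and (ii), and $(\tau(u),\alpha-\beta)=(\tau(u),z-y)$ is in the list of $(v,y)$. So the label of $(v,y)$ points to that of $(u,z)$.

Conversely, suppose that the label of $(v,y)$ points to that of $(u,z)$. By (ii), $z-y=\alpha-\beta$, and $\varphi(u)$ and $\varphi(v)$ are comparable. By the definition of $\Lambda$, the vertex $(v,y)$ has a neighbour $(u',z)$ with $\tau(u')=\tau(u)$ and $\varphi(u')\preceq\varphi(v)$. As $|\varphi(u)|=|\varphi(u')|\le|\varphi(v)|$, the strings $\varphi(u)$ and $\varphi(u')$ are prefixes of $\varphi(v)$ of the same length, so they are equal. Also $\kappa(u)=\kappa(u')$. Hence $u=u'$, and $(u,z)$ is adjacent to $(v,y)$.

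The labels are distinct: by (i) and (ii), two vertices with the same label have the same row and comparable strings, and then equal tags force them to coincide.

**Length.** Write the left endpoint of $I_0$ in full, using $\log M+O(1)=\log n+O(\log\log n)$ bits. By (iii), two lengths and a shift then determine both intervals. These take at most seven signed round numbers, or $O(\log\log n)$ bits.

The tag takes $O(\log k+\log D)$ bits. By Lemma 3(c), the list $\Lambda$ has at most $21k$ entries. Group them by the $3k$ possible values of $(\kappa(u),z-y)$ and write only the depths $|\varphi(u)|$, with one delimiter bit per entry and per group. This takes $O(k\log D)$ bits.

Finally, begin each label with self-delimiting encodings of $t$ and $\lceil\log n\rceil$. These fix all field widths, so the decoder does not depend on $n$. The total length is $\log n+O(t\log\log n)$, which proves Theorem 1. ∎

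## 3. Running time

Fix $t$. As in [7], we use a word RAM with $\Theta(\log n)$-bit words and a most-significant-bit operation. The decoder performs $O(1)$ shifts, additions and comparisons, so it runs in constant time.

Given $H$ with at most $n$ vertices and an embedding of $G$ in $H\boxtimes P$, the labels can be computed in $O(n\log n)$ time, as follows.

In Lemma 3, each nonempty $U_x$ is processed in $O(|U_x|)$ time, since a tree-decomposition, and hence a separator, can be found in linear time [1]. The sets $U_x$ at one depth are disjoint, so the total time is $O(nD)$.

In Lemma 4, for each multiple $r$ of $D$, build a trie of the strings $x_i$ with $r_i=r$. Store at each node the number of these indices $i$ whose string passes through or ends at it. This takes $O(nD)$ time. For a given $y$, at most four tries contribute to (1). The values $a(\varepsilon,y)$ are prefix sums of the root lengths. For each vertex of $G$, walking down the relevant tries evaluates (4) and (5) in $O(D)$ time. The lists $\Lambda$ take $O(n)$ time in total.

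For planar graphs, the embedding itself can be found in $O(n\log n)$ time [17], so the whole encoder runs in $O(n\log n)$ time.

## 4. Proof of Theorem 2

We insert gaps between the root intervals so that all intervals come from a family that covers each point only polylogarithmically many times. Since adjacent labels have intersecting intervals, this bounds the number of edges.

**Moving the roots.** Put $L_{n+2}=1$. For $y=n+1,\dots,1$, let $L_y$ be the least element of $\{1,2,4,\dots\}$ that is at least both $s(\varepsilon,y)$ and $L_{y+1}/2$. Then $L_y\le1+2s(\varepsilon,y)+L_{y+1}/2$. Summing over $y$ gives
$$\sum_{y=1}^{n+1}L_y\le2(n+1)+4M\le5M .$$

Keep $a(\varepsilon,1)=0$, and redefine $a(\varepsilon,y+1)$ as the least multiple of $L_{y+1}$ that is at least $a(\varepsilon,y)+L_y$. Since $L_y$ divides $a(\varepsilon,y)$ and $L_{y+1}$ divides $2L_y$, we have
$$a(\varepsilon,y+1)-a(\varepsilon,y)\in\{L_y,\,2L_y\}.$$
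The root intervals are still disjoint, and they lie in $[0,10M)$. Place all other intervals inside them as before. The only change in (5) is that its first term, $s(\varepsilon,y)$, becomes the round number $L_y$ or $2L_y$. So Lemma 4 holds with $10M$ in place of $M$, and the labels of Section 2.3 remain correct and distinct.

**Alignment.** Call an interval *aligned* if it is contained in $[0,10M)$ and has the form $[\,j2^e,(j+m)2^e)$ for integers $j,e\ge0$ and $1\le m\le2D$. A given integer lies in at most
$$(1+\log(10M))\,(2D)^2=O(\log^3n)$$
aligned intervals, as one sees by choosing $e$, then $m$, then $j$.

We claim that both endpoints of every nonempty $I(x,y)$ are multiples of $q(x,y)$. The length is such a multiple by definition, so it suffices to check one endpoint. At the root, $q(\varepsilon,y)\le s(\varepsilon,y)\le L_y$, so $q(\varepsilon,y)$ divides $L_y$ and hence divides $a(\varepsilon,y)$. A nonempty child interval shares an endpoint with its parent, and by (W1) its value of $q$ divides that of its parent. The claim follows by induction. Since $s\le2Dq$, every nonempty $I(x,y)$ is aligned.

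**The universal graph.** The vertices of $U$ are all tuples $(I_0,I_1,\tau,\Lambda)$ such that:

- $I_0$ and $I_1$ are aligned, and their left endpoints differ by a signed sum of at most five round numbers, each at most $10M$;
- $\tau$ belongs to $T=\{0,\dots,D-1\}\times\{1,\dots,k\}$;
- $\Lambda$ is a subset of $T\times\{-1,0,1\}$ of size at most $21k$.

Join two distinct tuples if one points to the other. The graph $U$ depends only on $n$ and $t$. By Section 2.3, the labels of any $n$-vertex graph in $\mathcal R_t$ induce a copy of that graph in $U$.

Say that a tuple *covers* an integer $\xi$ if $\xi\in I_0\cup I_1$. To specify a tuple covering $\xi$, first choose which of its two intervals contains $\xi$, and choose that interval, in $O(\log^3n)$ ways. Then give the shift, the length of the other interval, $\tau$ and $\Lambda$. As in Section 2.3, these take $O(t\log\log n)$ bits. So each integer is covered by at most $K=(\log n)^{O(t)}$ tuples.

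Every vertex of $U$ covers an integer in $[0,10M)$, and the two ends of every edge cover a common one. Hence $U$ has at most $10MK$ vertices and at most $10MK^2$ edges. Both bounds are $n(\log n)^{O(t)}$. ∎

## References

1. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996).
2. H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.* 27 (1998).
3. M. Bonamy, C. Gavoille and M. Pilipczuk. Shorter labeling schemes for planar graphs. *SODA* 2020. arXiv:1908.03341.
4. F. R. K. Chung and R. L. Graham. On graphs which contain all small trees. *J. Combin. Theory Ser. B* 24 (1978).
5. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
6. S. Dahlgaard, M. B. T. Knudsen and N. Rotbart. A simple and optimal ancestry labeling scheme for trees. *ICALP* 2015.
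7. V. Dujmović, L. Esperet, C. Gavoille, G. Joret, P. Micek and P. Morin. Adjacency labelling for planar graphs (and beyond). *J. ACM* 68 (2021). arXiv:2003.04280.
8. V. Dujmović, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. *Combin. Probab. Comput.* 31 (2022).
9. V. Dujmović, C. Gavoille, G. Joret, P. Micek, P. Morin and D. R. Wood. You can have it all: Small sparse induced-universal graphs for minor-closed classes. arXiv:2611.14194, 2026. Full version of *Adjacency labelling for proper minor-closed graph classes*, arXiv:2605.06616.
10. V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67 (2020).
11. V. Dujmović, P. Morin and D. R. Wood. Graph product structure for non-minor-closed classes. *J. Combin. Theory Ser. B* 162 (2023).
12. L. Esperet, G. Joret and P. Morin. Sparse universal graphs for planarity. *J. London Math. Soc.* (2023). arXiv:2010.05779.
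13. P. Fraigniaud and A. Korman. Compact ancestry labeling schemes for XML trees. *SODA* 2010.
14. C. Gavoille and A. Labourel. Shorter implicit representation for planar graphs and bounded treewidth graphs. *ESA* 2007.
15. P. Gawrychowski and W. Janczewski. Simpler adjacency labeling for planar graphs with B-trees. *SOSA* 2022.
16. S. Kannan, M. Naor and S. Rudich. Implicit representation of graphs. *SIAM J. Discrete Math.* 5 (1992).
17. P. Morin. A fast algorithm for the product structure of planar graphs. *Algorithmica* 83 (2021).
18. N. Robertson and P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. *J. Algorithms* 7 (1986).
19. N. Rotbart. Tight B-trees for adjacency labeling. arXiv:2611.11444, 2026.
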